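\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Hodge bounds from a Gysin sequence]
{Combinatorial patchworking: Hodge bounds from a Gysin sequence}
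\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e, L\'opez de Medrano and Rau proved that the Betti numbers of a
$T$-manifold are bounded by sums of Hodge numbers of a complex complete
intersection. We give a short proof of their theorem, in every codimension and
for every unimodular triangulation, convex or not. It uses neither tropical
Poincar\'e duality nor matroid theory. The main step is a Gysin sequence whose
third term vanishes, in the relevant range, by an induction on monomial ideals
of an exterior algebra.
\end{abstract}

\maketitle

\tableofcontents

\subsection*{Notation}
Homology, cohomology and Betti numbers $b_i$ of topological spaces are taken
over $\FF=\Z/2\Z$. We fix a non-singular lattice polytope $\Delta\subset\R^n$:
it has dimension $n$, and at each of its vertices the primitive directions of
the edges form a basis of $\Z^n$. The associated toric variety is
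$\Tor_\C(\Delta)$, with real part $\Tor_\R(\Delta)$. For $0\le k\le n$, we
write $h^{p,q}(\Delta^k)$ for the Hodge numbers of the intersection of $k$
generic hypersurfaces of $\Tor_\C(\Delta)$ with Newton polytope $\Delta$. Thus
$h^{p,q}(\Delta^0)$ refers to $\Tor_\C(\Delta)$ itself.

We also fix a unimodular triangulation $\Gamma$ of $\Delta$, viewed as the set
of its non-empty simplices. For a lattice polytope $Q$, we denote by
$T(Q)\subset\FF^n$ the reduction modulo $2$ of the lattice of integer vectors
parallel to $Q$. For $\sigma\in\Gamma$, we let $F_\sigma$ be the smallest face
of $\Delta$ that contains $\sigma$, and we put $M_\sigma=T(F_\sigma)$. The dual
of a vector space $E$ is $E^\vee$.

\section{Introduction}

\subsection{Betti numbers of $T$-manifolds}\label{sec:intro}

Viro's combinatorial patchworking \cite{Vir84} turns a choice of signs on the
vertices of $\Gamma$ into a piecewise linear hypersurface of
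$\Tor_\R(\Delta)$. In codimension $k$, the signs are replaced by the following
data \cite[Definition 4.1]{BLR24}.

\begin{defi}
Choose an element $\EE(\tau)\in T(\tau)^\vee$ for each $k$-simplex $\tau$ of
$\Gamma$, and let $e_\tau\colon(\FF^n)^\vee\to\FF$ be the indicator function of
the set $\{s : s|_{T(\tau)}=\EE(\tau)\}$. One calls $\EE$ a \emph{real phase
structure} on the $k$-skeleton of $\Gamma$ if
\begin{equation}\label{eq:parity}
  \sum_{\tau\subset\rho,\ \dim\tau=k} e_\tau=0
  \qquad\text{for every $(k+1)$-simplex $\rho\in\Gamma$.}
\end{equation}
\end{defi}

Take one copy of $\Delta$ for each $s\in(\FF^n)^\vee$, and glue the copies
labelled $s$ and $s'$ along a face $F$ whenever $s$ and $s'$ agree on $T(F)$.
The resulting space $\widetilde\Delta$ is homeomorphic to $\Tor_\R(\Delta)$
\cite[Chapter 11, Theorem 5.4]{GKZ94}, so it is a closed $n$-manifold. The
copies of the simplices of $\Gamma$ make it a regular cell complex, with one
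cell $(\sigma,s)$ for each $\sigma\in\Gamma$ and each $s\in M_\sigma^\vee$. We
say that $(\sigma,s)$ is \emph{marked} if $s|_{T(\tau)}=\EE(\tau)$ for some
$k$-face $\tau$ of $\sigma$. The \emph{$T$-manifold} $X_{\Gamma,\EE}$ is the
subcomplex of the barycentric subdivision of $\widetilde\Delta$ formed by the
flags of marked cells \cite[Definition 4.5 and Remark 4.6]{BLR24}.

The purpose of this note is to give a short proof of the following theorem of
Brugall\'e, L\'opez de Medrano and Rau.

\begin{thm}[{\cite[Theorem 1.2]{BLR24}}]\label{thm:main}
For every real phase structure $\EE$ on the $k$-skeleton of $\Gamma$ and every
$p\ge0$,
\[
  b_p(X_{\Gamma,\EE})\le\sum_{q\ge0}h^{p,q}(\Delta^k).
\]
Equality holds if $k=0$ or $k=n$.
\end{thm}

For $k=1$ and $\Gamma$ convex, this was conjectured by Itenberg and proved by
Renaudineau and Shaw \cite{RS23}, using their work with Arnal \cite{ARS21}.
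Rau, Renaudineau and Shaw \cite{RRS25} extended the method to tropical
varieties of higher codimension. As far as we know, the only proof of the full
statement is the one in \cite{BLR24}. It has three substantial ingredients.
\begin{enumerate}
\item Poincar\'e duality for tropical homology. This is deduced from the case
  of matroidal fans \cite{JRS18} by means of a cell decomposition dual to
  $\Gamma$, cap products and a gluing argument. For $k=1$, Dentan \cite{Den26}
  has since proved a more general duality theorem, using cap products and a
  comparison of spectral sequences.
\item A filtration of the sign cosheaf, which is quoted from
  \cite{RS23,RRS25}.
\item An equality of Euler characteristics, derived from a formula of Di
  Rocco, Haase and Nill \cite{DHN19} and a binomial identity in four
  parameters.
\end{enumerate}
The proof below does without the first ingredient. It obtains the second by
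counting points in a cube, and the third by summing a geometric series.

\subsection{Hodge numbers, Heredity, and the Gysin isomorphism}

We work with ordinary simplicial cochains on $\Gamma$. For $\sigma\in\Gamma$,
consider the ideal generated by $T(\sigma)$ in the exterior algebra
$\bw M_\sigma$, and let $\I^k(\sigma)$ be its $k$-th power. In particular
$\I^0(\sigma)=\bw M_\sigma$. The cochains whose value on each $\sigma$ lies in
$\I^k(\sigma)\cap\bw^a\FF^n$ form a complex, and we denote its $d$-th
cohomology group by $H^{a,d}(\I^k)$.

\begin{thm}\label{thm:hodge}
For all $p,q\in\Z$ and $0\le k\le n$,
\[
  \dim H^{p+k,q+k}(\I^k)=h^{p,q}(\Delta^k).
\]
\end{thm}

Like \cite{ARS21,BLR24}, we use the plan of Danilov and Khovanski\u{\i}
\cite{DK86}: compare with the ambient toric variety away from the middle
degree, and recover the middle degree from Euler characteristics. The
comparison has two halves.
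\begin{itemize}
\item (Heredity, Proposition \ref{prop:her}) If $a+d>n+k$, then
  $H^{a,d}(\I^k)=H^{a,d}(\I^0)$.
\item (Gysin isomorphism, Proposition \ref{prop:gysin}) If $k\ge1$ and
  $a+d<n+k$, then $H^{a,d}(\I^k)\cong H^{a-1,d-1}(\I^{k-1})$.
\end{itemize}
The first half is a count of degrees, and corresponds to
\cite[Proposition 3.2]{BLR24}. The second half covers the range for which
duality was used, and its direct proof is the main new point of this note. We
place $\Delta$ at height $1$ in $\R^{n+1}$, so that the vertices of each
simplex become linearly independent. They then generate \emph{monomial} ideals,
which can be taken apart one generator at a time.

\begin{rem}
The complexes themselves are not new. Under the isomorphism
$\bw^a\FF^n\cong\bw^{n-a}(\FF^n)^\vee$ they become the first page of the
spectral sequence in \cite[Lemma 3.1]{BLR24}, so Theorem \ref{thm:hodge} is a
reformulation of \cite[Theorem 1.4]{BLR24}. See also Chenal's cellular
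Poincar\'e--Lefschetz theorem \cite{Che25}. We do not use these comparisons.
\end{rem}

\subsection{Real phase structures}

To pass from Theorem \ref{thm:hodge} to Theorem \ref{thm:main}, we follow the
key idea of Renaudineau and Shaw: filter a complex that computes the homology
of $X_{\Gamma,\EE}$, and take the associated graded complex. Our complex
consists of the cochains of $\widetilde\Delta$ supported on marked cells. Over
a simplex $\sigma$ these form the ideal generated by the functions $e_\tau$,
and we show in Proposition \ref{prop:gr} that the leading terms of this ideal
span $\I^k(\sigma)$.

Filtering functions by their polynomial degree goes back to Varchenko and
Gelfand \cite{VG87}, and Shaw and Yuen \cite{SY25} related this filtration to
the one in \cite{RS23}. Proposition \ref{prop:gr} is our version of the
filtration statement of \cite{RS23,RRS25}. It determines in particular the
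number of marked cells over a simplex, which Pasquereau
\cite[Section 3]{Pas26} has also computed without oriented matroids. Our
argument is modelled on Buchberger's criterion for Gr\"obner bases.

Only classical results are used without proof. On the real side, we need
Lefschetz duality in the manifold $\widetilde\Delta$. The others concern the
numbers $h^{p,q}(\Delta^k)$ alone: the Lefschetz hyperplane theorem, Serre
duality, Hodge symmetry, and the cohomology of differential forms on
$\Tor_\C(\Delta)$. Each is stated where it is applied.

\section{Preliminaries}

\subsection{Sheaves on $\Gamma$}\label{sec:sheaves}

In this note, a \emph{sheaf} $\A$ is a family of subspaces $\A(\sigma)$,
$\sigma\in\Gamma$, of one $\FF$-vector space, such that
$\A(\tau)\subset\A(\sigma)$ whenever $\tau\subset\sigma$. The spaces
\[
  C^d(\A)=\bigoplus_{\dim\sigma=d}\A(\sigma)
\]
form a complex under the simplicial coboundary: the value of $\delta c$ on
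$\sigma$ is the sum of the values of $c$ on the facets of $\sigma$. Its
cohomology is written $H^d(\A)$. When the $\A(\sigma)$ are graded subspaces of
an exterior algebra, $H^{a,d}(\A)$ denotes the part of exterior degree $a$. A
short exact sequence of sheaves, meaning one for each $\sigma$ with maps that
commute with the inclusions, gives a long exact sequence in cohomology.

Let $\sigma\in\Gamma$ have vertices $v_0,\dots,v_d$, and let $f=\dim F_\sigma$.
By unimodularity, the vectors $x_i=v_i-v_0 \bmod 2$, for $1\le i\le d$, form a
basis of $T(\sigma)$. Complete them to a basis $x_1,\dots,x_f$ of $M_\sigma$.
We keep the notation $d,f,v_i,x_i$ whenever a simplex $\sigma$ is under
discussion. The space $\I^k(\sigma)$ has the basis
\begin{equation}\label{eq:basis}
  x_J=\bigwedge_{j\in J}x_j,
  \qquad J\subset\{1,\dots,f\},\quad |J\cap\{1,\dots,d\}|\ge k.
\end{equation}

\subsection{Open stars}

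The next lemma contains all that we need to know about the topology of
$\Gamma$.

\begin{lemma}\label{lem:star}
Let $\tau\in\Gamma$ be contained in a face $F$ of $\Delta$, put
$r=\dim F-\dim F_\tau$, and let $N$ be either of the sets
\[
  \{\sigma\in\Gamma:\tau\subset\sigma\subset F\},
  \qquad
  \{\sigma\in\Gamma:\tau\subset F_\sigma\subset F\}.
\]
Then the complex $\bigoplus_{\sigma\in N}\bw^a(M_\sigma/T(\tau))$, graded by
$\dim\sigma$ and equipped with the simplicial coboundary, has cohomology only
in degree $\dim F$. This cohomology is isomorphic to
$\bw^{a-r}(M_\tau/T(\tau))$.
\end{lemma}

\begin{proof}
Choose a vertex of $F_\tau$. Exactly $r$ edges of $F$ at this vertex are not
contained in $F_\tau$. Let $w_1,\dots,w_r$ be their primitive directions modulo
$2$, and let $G_i$ be the facet of $F$ that contains $F_\tau$ but not the
$i$-th edge. Since $\Delta$ is non-singular, every $\sigma\in N$ satisfies
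\[
  M_\sigma=M_\tau\oplus\bigoplus_{i\,:\,\sigma\not\subset G_i}\FF\, w_i.
\]
Sorting by monomials in the $w_i$, we split the complex as
\[
  \bigoplus_{S\subset\{1,\dots,r\}}\bw^{a-|S|}(M_\tau/T(\tau))\otimes C_S,
\]
where $C_S$ has one generator for each $\sigma\in N$ that lies in no $G_i$ with
$i\in S$. The complex $C_S$ computes the compactly supported cohomology of the
union $O_S$ of the relative interiors of these simplices.

Let $o$ be a point in the relative interior of $\tau$. Then $O_\emptyset$ is
the open star of $o$ in a polyhedral subdivision of $F$, namely the one induced
by $\Gamma$ or the one given by the faces of $F$. Stretching the rays issued
from $o$ maps this star homeomorphically onto the tangent cone
$\R^{\dim F_\tau}\times[0,\infty)^r$ of $F$ at $o$, and the $G_i$ correspond to
the facets of this cone. Therefore
\[
  O_S\cong\R^{\dim F_\tau}\times(0,\infty)^{|S|}\times[0,\infty)^{r-|S|}.
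\]
The compactly supported cohomology of $[0,\infty)$ vanishes, so $C_S$ is
acyclic if $|S|<r$. If $|S|=r$, its cohomology is $\FF$, in degree $\dim F$.
\end{proof}

\subsection{Hodge numbers of the toric variety}

Order the vertices $u_1,\dots,u_\nu$ of $\Delta$ by increasing value of a
generic linear form, and let $D_i$ be the face spanned by the edges that
descend from $u_i$. The toric subvarieties associated with the $D_i$ form a
basis of the integral homology of $\Tor_\C(\Delta)$ \cite[Section 5.2]{Ful93}.
Hence $h^{a,d}(\Delta^0)=0$ for $a\ne d$, and $h^{a,a}(\Delta^0)$ is the number
of indices $i$ with $\dim D_i=a$. The same classical decomposition computes the
cohomology of $\I^0$.

\begin{prop}\label{prop:toric}
For all $a$ and $d$, we have $\dim H^{a,d}(\I^0)=h^{a,d}(\Delta^0)$.
\end{prop}

\begin{proof}
The highest vertex of $F_\sigma$ is $u_i$ if and only if $\sigma$ belongs to
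$N_i=\{\sigma: u_i\in F_\sigma\subset D_i\}$. The cochains supported on
$N_i\cup\dots\cup N_\nu$ form a subcomplex of $C^\bullet(\I^0)$, and these
subcomplexes give a filtration. In exterior degree $a$, the $i$-th quotient is
the complex of Lemma \ref{lem:star} for $\tau=u_i$ and $F=D_i$. As $M_\tau=0$,
it is acyclic unless $\dim D_i=a$, in which case its cohomology is $\FF$ in
degree $a$. All these classes lie in the same degree, so the connecting maps
vanish and the dimensions add up.
\end{proof}

\section{Cohomology of $\I^k$}

This section proves Theorem \ref{thm:hodge}. Real phase structures play no role
in it.

\subsection{Heredity}

\begin{prop}[Heredity]\label{prop:her}
If $a+d>n+k$, then $H^{a,d}(\I^k)=H^{a,d}(\I^0)$.
\end{prop}

\begin{proof}
A subset of $\{1,\dots,f\}$ with $a$ elements has at least $a+d-f\ge a+d-n$
elements in $\{1,\dots,d\}$. By \eqref{eq:basis}, the two complexes therefore
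agree in all bidegrees $(a,d)$ with $a+d\ge n+k$.
\end{proof}

\subsection{The Gysin isomorphism}

Identify $\FF^n$ with $\FF^n\times\{0\}\subset\FF^{n+1}$, and put
$\hat v=(v,1)\bmod 2$ for each vertex $v$ of $\Gamma$. For $\sigma\in\Gamma$,
set
\[
  \widehat M_\sigma=M_\sigma\oplus\FF\,\hat v_0,
  \qquad
  \omega_\sigma=\hat v_0\wedge\dots\wedge\hat v_d .
\]
Neither depends on the order of the vertices, and
$\hat v_0,\dots,\hat v_d,x_{d+1},\dots,x_f$ is a basis of $\widehat M_\sigma$.

A subset $U\subset\Gamma$ is \emph{open} if every simplex that has a face in
$U$ belongs to $U$. For such a subset, let $\J_U(\sigma)$ be the ideal of
$\bw\widehat M_\sigma$ generated by the $\omega_\tau$ with $\tau\in U$ and
$\tau\subset\sigma$. This defines a sheaf $\J_U$. The monomials
\[
  \omega_\tau\wedge x_J,\qquad
  \tau\in U,\quad \tau\subset\sigma,\quad J\subset\{d+1,\dots,f\},
\]
form a basis of $\J_U(\sigma)$. Consequently, for two open sets $U$ and $V$,
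\begin{equation}\label{eq:lattice}
  \J_{U\cup V}=\J_U+\J_V
  \qquad\text{and}\qquad
  \J_{U\cap V}=\J_U\cap\J_V .
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $U\subset\Gamma$ be an open set whose simplices all have at least $l$
vertices. Then $H^{a,d}(\J_U)=0$ whenever $a+d<n+l$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, for all $l$ at once. If $U$ is empty then $\J_U=0$.
Otherwise let $\tau$ be a minimal simplex of $U$. Then $U$ is the union of the
open sets $U'=U\setminus\{\tau\}$ and $V=\{\sigma:\tau\subset\sigma\}$. By
\eqref{eq:lattice}, the sequence
$0\to\J_{U'\cap V}\to\J_{U'}\oplus\J_V\to\J_U\to0$ is exact, and hence so is
\[
  H^{a,d}(\J_{U'})\oplus H^{a,d}(\J_V)\longrightarrow H^{a,d}(\J_U)
  \longrightarrow H^{a,d+1}(\J_{U'\cap V}).
\]
Suppose that $a+d<n+l$. By induction $H^{a,d}(\J_{U'})=0$. The simplices of
$U'\cap V$ strictly contain $\tau$, so they have at least $l+1$ vertices, and
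induction also gives $H^{a,d+1}(\J_{U'\cap V})=0$.

It remains to treat $\J_V$. If $\sigma\notin V$, then $\J_V(\sigma)=0$. If
$\sigma\in V$, then $\J_V(\sigma)=\omega_\tau\wedge\bw\widehat M_\sigma$, and
the quotient of $\widehat M_\sigma$ by the span of the factors of $\omega_\tau$
is $M_\sigma/T(\tau)$. So multiplication by $\omega_\tau$ is an isomorphism
\[
  \bw(M_\sigma/T(\tau))\longrightarrow\J_V(\sigma).
\]
It commutes with the inclusions and raises the exterior degree by at least $l$.
By Lemma \ref{lem:star} with $F=\Delta$, the group $H^{a,d}(\J_V)$ can be
non-zero only if $d=n$ and $a\ge l$, which is excluded.
\end{proof}

\begin{prop}[Gysin isomorphism]\label{prop:gysin}
If $k\ge1$ and $a+d<n+k$, then $H^{a,d}(\I^k)\cong H^{a-1,d-1}(\I^{k-1})$.
\end{prop}

\begin{proof}
Let $U$ be the set of all simplices with at least $k$ vertices. Then
$\J_U(\sigma)$ is the $k$-th power of the ideal generated by
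$\hat v_0,\dots,\hat v_d$, or equivalently by $\hat v_0,x_1,\dots,x_d$. Thus
\[
  \J_U(\sigma)=\I^k(\sigma)\oplus\big(\hat v_0\wedge\I^{k-1}(\sigma)\big).
\]
Contraction with the last coordinate of $\FF^{n+1}$ sends
$\alpha+\hat v_0\wedge\beta$ to $\beta$, for all $\alpha,\beta\in\bw\FF^n$.
This operator does not depend on $\sigma$, so we obtain an exact sequence of
sheaves
\[
  0\longrightarrow\I^k\longrightarrow\J_U\longrightarrow\I^{k-1}
  \longrightarrow0,
\]
in which the surjection lowers the exterior degree by $1$. In the exact
sequence
\[
  H^{a,d-1}(\J_U)\longrightarrow H^{a-1,d-1}(\I^{k-1})
  \longrightarrow H^{a,d}(\I^k)\longrightarrow H^{a,d}(\J_U),
\]
both outer terms vanish by Lemma \ref{lem:vanishing}.
\end{proof}

\begin{rem}
This argument imitates the Andreotti--Frankel proof of the Lefschetz hyperplane
theorem. Lemma \ref{lem:vanishing} stands for the vanishing of the compactly
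supported cohomology of a smooth affine variety below the middle degree. The
way it derives an algebraic vanishing from the local topology of $\Gamma$ is in
the spirit of Reisner's criterion \cite{Rei76}. The connecting map is the cup
product with the cocycle that sends each edge to its direction. This cocycle
also appears in Chenal's study of $T$-hypersurfaces \cite{Che26}.
\end{rem}

\subsection{Euler characteristics}

\begin{prop}\label{prop:euler}
For every $p\ge0$,
\[
  \sum_q(-1)^q\dim H^{p+k,q+k}(\I^k)=\sum_q(-1)^qh^{p,q}(\Delta^k).
\]
\end{prop}

\begin{proof}
We multiply both sides by $y^p$ and sum over $p$. In the sums over $\sigma$
below, $d=\dim\sigma$ and $f=\dim F_\sigma$. The left-hand side can be computed
on cochains, and by \eqref{eq:basis} it becomes
\begin{equation}\label{eq:left}
  \sum_{\sigma\in\Gamma}(-1)^{d-k}(1+y)^{f-d}\sum_{l\ge k}\binom dl y^{l-k}.
\end{equation}

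Let $Y=\Tor_\C(\Delta)$, let $L$ be the ample line bundle defined by $\Delta$,
and let $Z\subset Y$ be the zero set of $k$ generic sections of $L$. The
right-hand side becomes $\sum_p\chi(Z,\Omega_Z^p)y^p$. The conormal bundle of
$Z$ is $(L^{-1})^{\oplus k}$, and the Koszul resolution shows that
$\mathcal O_Z$ has class $(1-L^{-1})^k$ in the Grothendieck ring of $Y$. This
gives the standard formula
\begin{equation}\label{eq:adjunction}
  \sum_p\chi(Z,\Omega^p_Z)\,y^p
  =\sum_p\chi\big(Y,\Omega_Y^p\otimes P(L)\big)\,y^p,
  \qquad
  P(t)=\left(\frac{1-t^{-1}}{1+yt^{-1}}\right)^k,
\end{equation}
where $P$ is expanded in $\Z[t^{-1}][[y]]$ and $\chi$ is extended linearly.

We now use the Bott formula for toric varieties, see \cite{Mat02} or
\cite[Sections 9.3 and 9.4]{CLS11}. It says that for $j\ge1$, the number
$\chi(Y,\Omega_Y^p\otimes L^j)$ counts the lattice points of $j\Delta$, where a
point in the relative interior of a face of dimension $f$ has weight
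$\binom fp$. The relative interior of $j\sigma$ contains $\binom{j-1}d$ lattice
points. Writing $[z^d]$ for the coefficient of $z^d$, we get
\[
  \sum_p\chi(Y,\Omega^p_Y\otimes L^j)\,y^p
  =\sum_{\sigma\in\Gamma}(1+y)^f\,[z^d](1+z)^{j-1}.
\]
Both sides are polynomials in $j$, so this holds for all $j\in\Z$. By
linearity, \eqref{eq:adjunction} equals
\begin{equation}\label{eq:right}
  \sum_{\sigma\in\Gamma}(1+y)^f\,[z^d]\,\frac{P(1+z)}{1+z}.
\end{equation}
Summing a geometric series in $\Z[[y,z]]$, one checks that
\[
  \frac{P(1+z)}{1+z}=\frac1{1+z}\left(\frac z{1+y+z}\right)^k
  =\sum_{l\ge k}(-y)^{l-k}\,\frac{(1+y)\,z^l}{(1+y+z)^{l+1}}.
\]
The coefficient of $z^d$ in the last fraction is
$(-1)^{d-l}\binom dl(1+y)^{-d}$. Hence \eqref{eq:left} and \eqref{eq:right}
agree simplex by simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hodge}]
Both sides vanish unless $0\le p,q\le n-k$, so we assume this. The Lefschetz
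hyperplane theorem gives the first equality below, and the second follows from
the first by Serre duality on $Z$ and on $Y$:
\[
  h^{p,q}(\Delta^k)=
  \begin{cases}
    h^{p,q}(\Delta^0)&\text{if }p+q<n-k,\\
    h^{p+k,q+k}(\Delta^0)&\text{if }p+q>n-k.
  \end{cases}
\]
Proposition \ref{prop:gysin}, applied $k$ times, and Proposition \ref{prop:her}
give
\[
  H^{p+k,q+k}(\I^k)\cong
  \begin{cases}
    H^{p,q}(\I^0)&\text{if }p+q<n-k,\\
    H^{p+k,q+k}(\I^0)&\text{if }p+q>n-k.
  \end{cases}
\]
By Proposition \ref{prop:toric}, the theorem holds for $p+q\ne n-k$. For each
$p$ a single value of $q$ is left, and Proposition \ref{prop:euler} settles it.
\end{proof}

\section{Real phase structures and $T$-manifolds}

From now on, $\EE$ is a real phase structure on the $k$-skeleton of $\Gamma$.

\subsection{The sign sheaf}

Let $R$ be the algebra of all functions $(\FF^n)^\vee\to\FF$. We regard the
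elements of $\FF^n$ as linear functions in $R$. The subalgebra $R(\sigma)$
generated by $M_\sigma$ consists of the functions of $s$ that depend only on
$s|_{M_\sigma}$, so it is the algebra of functions on $M_\sigma^\vee$. Let
$\SSS(\sigma)$ be the ideal of $R(\sigma)$ generated by the $e_\tau$, where
$\tau$ runs over the $k$-faces of $\sigma$. Equivalently, $\SSS(\sigma)$
consists of the functions on $M_\sigma^\vee$ supported on those $s$ for which
$(\sigma,s)$ is marked. These subspaces of $R$ form a sheaf $\SSS$, which takes
the place of the sign cosheaf of \cite{RS23,BLR24}.

\begin{prop}\label{prop:sign}
For every $p$, we have $b_p(X_{\Gamma,\EE})=\dim H^{n-p}(\SSS)$.
\end{prop}

\begin{proof}
The faces of a cell $(\sigma,s)$ of $\widetilde\Delta$ are the cells
$(\tau,s|_{M_\tau})$ with $\tau\subset\sigma$. Hence the unmarked cells form a
subcomplex $K$, and $C^\bullet(\SSS)$ is the cellular cochain complex of the
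pair $(\widetilde\Delta,K)$.

In the barycentric subdivision, $X=X_{\Gamma,\EE}$ and $K$ are the full
subcomplexes on two complementary sets of vertices. Therefore
$\widetilde\Delta\setminus X$ deformation retracts onto $K$. Lefschetz duality
over $\FF$, for a subcomplex of a closed $n$-manifold
\cite[Section VI.8]{Bre93}, gives
\[
  H^p(X)\cong H_{n-p}(\widetilde\Delta,\widetilde\Delta\setminus X)
  \cong H_{n-p}(\widetilde\Delta,K).\qedhere
\]
\end{proof}

\subsection{The degree filtration}

Let $R_a\subset R$ be the space of polynomial functions of degree at most $a$.
For any basis of $\FF^n$, the square-free monomials of degree at most $a$ form
a basis of $R_a$, and $R_n=R$. Since $x^2=x$ for every linear function $x$, the
graded algebra $\bigoplus_aR_a/R_{a-1}$ is canonically $\bw\FF^n$. The
\emph{leading term} of a function in $R_a\setminus R_{a-1}$ is its class in
$\bw^a\FF^n$. For a subspace $W\subset R$, the span of the leading terms is
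\[
  \gr W=\bigoplus_a\,(W\cap R_a)/(W\cap R_{a-1})\ \subset\ \bw\FF^n,
\]
and it has the same dimension as $W$.

\begin{prop}\label{prop:gr}
For every $\sigma\in\Gamma$, we have $\gr\SSS(\sigma)=\I^k(\sigma)$.
\end{prop}

\begin{proof}
We use the notation of Section \ref{sec:sheaves}. For a subset
$I\subset\{1,\dots,d\}$ with $k$ elements, write $e_I=e_\tau$, where $\tau$ has
vertices $v_0$ and $v_i$, $i\in I$. This function has the form
$\prod_{i\in I}(x_i+c_i)$, with constants $c_i\in\FF$ that depend on $I$. Let
$B_t$ be the algebra of polynomial functions in $x_{t+1},\dots,x_f$, and put
\[
  W=\sum_I e_I\,B_{\max I}\ \subset\ \SSS(\sigma),
\]
with the convention $\max\emptyset=0$. The space $W$ is spanned by the products
of each $e_I$ with the square-free monomials in the $x_j$, $j>\max I$. The
leading terms of these products are the monomials $x_J$ of \eqref{eq:basis}.
Each occurs exactly once, because $I$ must consist of the $k$ smallest elements
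of $J$. Hence $\gr W=\I^k(\sigma)$, and we have to show that $W=\SSS(\sigma)$.

All the generators $e_\tau$ of $\SSS(\sigma)$ lie in $W$. Indeed, if
$v_0\notin\tau$, then \eqref{eq:parity} for the simplex spanned by $v_0$ and
$\tau$ writes $e_\tau$ as a sum of functions $e_I$. So it suffices to prove
that $W$ is an ideal of $R(\sigma)$, that is,
\[
  x_j\,e_I\,B_t\subset W
  \qquad\text{for all $j$ and $I$, where $t=\max I$.}
\]
This is clear if $j>t$. It is also clear if $j\in I$, since then $x_je_I$ is
$0$ or $e_I$.

Suppose now that $j<t$ and $j\notin I$. Put $J=I\cup\{j\}$, and let $\rho$ be
the $(k+1)$-simplex with vertices $v_0$ and $v_i$, $i\in J$. For each of the
$k+2$ facets $\tau$ of $\rho$, we may view $e_\tau$ as a function on the cube
$T(\rho)^\vee\cong\FF^{k+1}$, where its support has two points. By
\eqref{eq:parity}, every point in the union $A$ of these supports lies in at
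least two of them. Thus $|A|\le k+2$. On the other hand, the $k+2$ functions
\begin{equation}\label{eq:cube}
  e_{J\setminus\{i\}}\quad(i\in J),
  \qquad\qquad x_t\,e_{J\setminus\{t\}}
\end{equation}
on this cube are supported in $A$. They are linearly independent, since their
leading terms are. So they span all functions supported in $A$, and $x_je_I$ is
one of these. Finally, multiplying any of the functions \eqref{eq:cube} by an
element of $B_t$ gives an element of $W$, because
$\max(J\setminus\{i\})\le t$ and $\max(J\setminus\{t\})<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The sheaves $\SSS\cap R_a$ give a finite filtration of the complex
$C^\bullet(\SSS)$. By Proposition \ref{prop:gr}, the associated graded complex
is $C^\bullet(\I^k)$. So the spectral sequence of the filtration has first page
$H^{a,d}(\I^k)$ and converges to $H^d(\SSS)$. Proposition \ref{prop:sign} and
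Theorem \ref{thm:hodge} now give
\[
  b_p(X_{\Gamma,\EE})\le\sum_a\dim H^{a,n-p}(\I^k)
  =\sum_a h^{a-k,\,n-k-p}(\Delta^k)
  =\sum_a h^{p,\,n-a}(\Delta^k),
\]
where the last step is Serre duality followed by Hodge symmetry. This is the
required inequality.

The differential of the $r$-th page goes from bidegree $(a,d)$ to bidegree
$(a-r,d+1)$. If $k=0$ or $k=n$, then by Theorem \ref{thm:hodge} the first page
is concentrated on the diagonal $a=d$. All differentials with $r\ge1$ therefore
vanish, and equality holds.
\end{proof}

\begin{rem}
All pages of the spectral sequence have the same Euler characteristic, so
$\chi(X_{\Gamma,\EE})=\sum_{p,q}(-1)^ph^{p,q}(\Delta^k)$. By the Hodge index
theorem, this is the signature of the complex complete intersection. We thus
also recover \cite[Theorem 1.3]{BLR24}.
\end{rem}

\end{document}
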